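\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Maps from the Veech-Ward-Bouw-M\"oller curves]{Covering relations and Teichm\"uller curves:\\ maps from the Veech-Ward-Bouw-M\"oller curves}
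\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright found a divisibility condition under which every Riemann surface on the Teichm\"uller curve $\T(n,m)$ covers one on $\T(n',m')$. We prove a uniform converse: if the condition fails for both orderings of $n',m'$ and the target has genus at least two, then the number of points on $\T(n,m)$ which cover a point on $\T(n',m')$ is bounded by an absolute constant.

More generally, outside one finite set of parameters, independent of $n$ and $m$, we determine all holomorphic maps from a point on $\T(n,m)$ to a Riemann surface of genus at least two. They are given by Chebyshev polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Teichm\"uller curve} is an algebraic curve in $\M_g$ which is totally geodesic for the Teichm\"uller metric. Extending examples of Veech and Ward, Bouw and M\"oller \cite{BM} attached such a curve $\T(n,m)=\T(m,n)$ to each pair $n,m>1$ with $nm\geq 6$. This paper is about the maps whose source is a point (Riemann surface) on one of these curves. All maps between Riemann surfaces are holomorphic and nonconstant.

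\textbf{The Veech-Ward-Bouw-M\"oller curves.} Let $T_n$ be the Chebyshev polynomial with $T_n(2\cos\theta)=2\cos n\theta$, and set $\B=\bC\setminus\{0,\pm1\}$. For $s\in\B$, let $X_{n,m}(s)$ be the compact Riemann surface
$$T_n(x)=s\,T_m(y).$$
If $n\equiv m \bmod 2$, let $X^\pm_{n,m}(s)$ be its quotient by $(x,y)\mapsto(-x,-y)$. The point on $\T(n,m)$ with \emph{parameter} $s$ is $X^\pm_{n,m}(s)$ if $n$ and $m$ are even, and $X_{n,m}(s)$ otherwise. The only other points are the limits at $s=0$ and $s=\infty$ (Lemma \ref{L:model}).

\textbf{Covering relations.} Say that $(n',m')$ \emph{divides} $(n,m)$ if $n'\mid n$, $m'\mid m$ and, when $n$ and $m$ are both even, $n/n'+m/m'$ is even. Wright proved that every point on $\T(n,m)$ then covers a point on $\T(n',m')$ \cite[Theorem 1.1]{W}. Our first result says that otherwise almost no point does.

\begin{thm}\label{T:cov}
There are absolute constants $C$ and $g_0$ with the following property. Suppose that $\T(n',m')\subset\M_g$ with $g\geq2$, and that neither $(n',m')$ nor $(m',n')$ divides $(n,m)$. Then at most $C$ points on $\T(n,m)$ cover a point on $\T(n',m')$.

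If $g\geq g_0$, then at most ten points do, and in each such covering the source or the target has parameter $0$ or $\infty$.
\end{thm}

Wright's theorem is therefore sharp, and this remains true in genus one.

\begin{cor}\label{C:iff}
Every point on $\T(n,m)$ covers a point on $\T(n',m')$ if and only if $\T(n',m')=\T(n'',m'')$ for some $(n'',m'')$ dividing $(n,m)$.
\end{cor}

\textbf{Arbitrary targets.} If $n'\mid n$ and $m'\mid m$, then
$$(x,y)\mapsto (T_{n/n'}(x),T_{m/m'}(y))$$
maps $X_{n,m}(s)$ to $X_{n',m'}(s)$, and hence to $X^\pm_{n',m'}(s)$ when this is defined. A \emph{Chebyshev map} is one of these maps followed by an isomorphism.

\begin{thm}\label{T:maps}
There is a finite set $E\subset\B$ such that, for all $n,m$ and all $s\in\B\setminus E$, every map from $X_{n,m}(s)$ to a Riemann surface of genus at least two is a Chebyshev map. For targets of genus at least $g_0$, this holds for every $s\in\B\setminus\{\pm i\}$.
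\end{thm}

The point is that $E$ depends neither on $(n,m)$ nor on the target.

\begin{cor}\label{C:teich}
Let $\C\subset\M_g$, $g\geq2$, be any Teichm\"uller curve generated by an abelian differential. If infinitely many points on $\T(n,m)$ cover points on $\C$, then $\C$ is some $\T(n',m')$, or the curve of double covers $X_{n',m'}(s)$ with $n'$ and $m'$ even.
\end{cor}

\textbf{Exceptional points.} Exceptions do occur. For odd $n$, the surface $X_{n,n}(i)$ has the automorphism $(x,y)\mapsto(y,-x)$, and the quotient map is not a Chebyshev map. For odd $m$, the surface $y^2=x^m+1$ has parameter $0$ on both $\T(2,m)$ and $\T(2,2m)$.

In genus two there is a less obvious example. The point with parameter $2$ on the decagon curve $\T(2,10)$ is $y^2=(x+2)(T_5(x)+1)$. Its second eigenform for real multiplication is $(x+1)dx/y$, which has a double zero since $T_5(-1)=-1$. Every genus two eigenform of discriminant five with a double zero generates the pentagon curve (see \cite{Mc}), so this point also lies on $\T(2,5)$.

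We do not determine $E$, $C$ or $g_0$, and we do not classify the maps from the points with parameter $0$ or $\infty$.

\textbf{Notes and references.} The closest earlier results are Wright's theorem and Hooper's theorem that the non-arithmetic $\T(n,m)$ are primitive \cite{H}. The latter concerns only maps under which the generating differential is a pullback. Our equations are a rewriting of the construction in \cite{BM,W}, and we claim no novelty for them; for $n=2$ see Lochak \cite{L}.

Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen proved that the Fermat curves cover only finitely many curves of each genus $g\geq2$ \cite[Theorem 9.1]{BGGP}. Proposition \ref{P:level} is an analogue with four branch points in place of three. Their proof uses Aoki's description of the simple factors of Fermat Jacobians. We know of no such description valid for every $s$, and use instead the classical method of transcendence theory: Siegel's lemma, extrapolation, and a norm estimate. The argument was suggested by Szeg\H{o}'s theorem that a finitely valued sequence with a spectral gap is periodic; see \cite{BSW}. Applying a Picard-Fuchs operator to an incomplete integral is Manin's idea \cite{Ma}, and the inequality behind Lemma \ref{L:mass} is familiar from work on the de Franchis theorem \cite{K}.

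\section{Key ideas for the study of maps from $\T(n,m)$}

\subsection{The cosine curve.} All the $X_{n,m}(s)$ are quotients of the analytic curve
$$Z(s)=\{(\alpha,\beta)\in\bC^2:\cos\alpha=s\cos\beta\}.$$
The functions $P=e^{i(\alpha+\beta)}$ and $Q=e^{i(\alpha-\beta)}$ satisfy $PQ+1=s(P+Q)$. This equation defines a sphere on which both $P$ and $Q$ are coordinates. The curve $Z(s)$ is a connected regular cover of this sphere minus the four zeros and poles of $P$ and $Q$. Its deck group is the group of translations
$$\Lambda_0=\{\pi(k,l)\in\pi\bZ^2:k\equiv l \bmod 2\},$$
with basis $\rho_1=(\pi,\pi)$, $\rho_2=(\pi,-\pi)$. The four \emph{sign changes} $(\pm\alpha,\pm\beta)$ also act on $Z(s)$. Exchanging $\alpha$ and $\beta$ replaces $s$ by $1/s$.

By a \emph{lattice} we mean a finite index subgroup $\Lambda\subset\Lambda_0$ preserved by sign changes. Let $Z_\Lambda(s)$ be $Z(s)/\Lambda$ with its \emph{points at infinity} filled in, and let $X_\Lambda(s)$ be the quotient of $Z_\Lambda(s)$ by the sign changes.

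Suppose $\Lambda$ meets the axes in $2\pi n\bZ$ and $2\pi m\bZ$. Then $\Lambda\subset\pi n\bZ\times\pi m\bZ$. So either $\Lambda=2\pi n\bZ\times2\pi m\bZ$ is \emph{rectangular}, or $n\equiv m \bmod 2$ and $\Lambda$ is the \emph{centered} lattice obtained by adjoining $\pi(n,m)$. The functions $x=2\cos(\alpha/n)$ and $y=2\cos(\beta/m)$ identify $X_\Lambda(s)$ with $X_{n,m}(s)$ or $X^\pm_{n,m}(s)$ respectively. Let $\Lambda(n,m)$ be the centered lattice if $n$ and $m$ are even, and the rectangular one otherwise. Checking parities shows that $(n',m')$ divides $(n,m)$ exactly when $\Lambda(n,m)\subset\Lambda(n',m')$.

We regard a map $f:X_{n,m}(s)\to Y$ as a map on $Z(s)$. Its \emph{lattice} $\Lambda(f)$ is its stabilizer in $\Lambda_0$, and its \emph{level} is the exponent of $\Lambda_0/\Lambda(f)$. Thus $f$ is a Chebyshev map if and only if $X_{\Lambda(f)}(s)\to Y$ is an isomorphism.

\begin{lem}\label{L:model}
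$\T(n,m)$ consists of the surfaces $X_{\Lambda(n,m)}(s)$, $s\in\B$, and their limits at $s=0,\infty$.
\end{lem}

\begin{proof}
In \cite[Section 2]{W}, $\T(n,m)$ is the closure of a family of quotients of covers $S(n,m)$ of $\CP$ branched over $z_1,\dots,z_4$. Take $P$ and $Q$ with divisors $z_1-z_3$ and $z_2-z_4$. Up to rational factors, the two radicals defining $S(n,m)$ are $\exp i(\alpha-\alpha/n\mp\beta/m)$. Their common stabilizer is $\Lambda(n,m)$, so $S(n,m)=Z_{\Lambda(n,m)}(s)$. One divides by two involutions with fixed points, lifting $P\leftrightarrow Q$ and $P\leftrightarrow1/Q$. These have the form $\beta\mapsto2\pi l-\beta$ and $\alpha\mapsto2\pi k-\alpha$. Translation by $\pi(k,l)$ turns them into sign changes, and changes at most the sign of $s$.

At $s=0,\infty$, rescaling $y$ or $x$ gives the smooth limits $T_n(x)=y^m$ and $x^n=T_m(y)$. At $s=\pm1$ there is no smooth limit, because the monodromy has infinite order (Lemma \ref{L:split}).
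\end{proof}

\subsection{Differentials and characters.}\label{SS:forms} Write $Z_N(s)$ for $Z_{N\Lambda_0}(s)$. With $U^N=P$ and $V^N=Q$, it is a smooth curve of bidegree $(N,N)$ in $\CP\times\CP$. Set $e(x)=e^{2\pi ix}$, and write $\chi=(p,q)\in(\frac1N\bZ/\bZ)^2$ for the character with $\chi(\rho_1)=e(p)$, $\chi(\rho_2)=e(q)$. By adjunction, a basis of holomorphic one forms is
$$e^{i(a\alpha+b\beta)}\frac{d\alpha}{\sin\beta},\qquad a=p+q-1,\quad b=p-q,\quad 0<p,q<1.$$
This form has character $\chi$. So the $\chi$-eigenspace in $H^1$ has type $(1,0)+(0,1)$ and dimension two if $p,q\neq0$, and is zero otherwise.

Call $\chi$ \emph{regular} if $p,q,p+q,p-q$ are nonzero in $\bQ/\bZ$. If $p=\pm q$, a sign change acts on the eigenspace by $-1$. Hence a class invariant under sign changes involves only regular characters. Taking invariants, we get a basis of holomorphic one forms on $X_{n,m}(s)$:
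$$\omega_{a,b}=\sin a\alpha\,\sin b\beta\,\frac{d\alpha}{\sin\beta},\qquad a\in\tfrac1n\bZ,\quad b\in\tfrac1m\bZ,\quad a,b>0,\quad a+b<1.$$
Those with $na+mb\equiv m \bmod 2$ form a basis on $X^\pm_{n,m}(s)$.

\subsection{Two propositions.} The first ingredient treats one pair $(n,m)$ at a time. It is proved in Section \ref{S:deform}.

\begin{prop}\label{P:generic}
Fix $n$ and $m$. For all but finitely many $s\in\B$, every map from $X_{n,m}(s)$ to a Riemann surface of genus at least two is a Chebyshev map.
\end{prop}

The second supplies the uniformity. A \emph{Hodge class} on $X_1\times X_2$ will mean an element $B\in H^1(X_1,\bZ)\otimes H^1(X_2,\bZ)$ of type $(1,1)$. We also view it as a bilinear form on homology, and write $\|B\|$ for its Hodge norm.

\begin{prop}\label{P:wall}
There is an absolute constant $A$ with the following property. Let $N\geq3$ and $s,s'\in\B$. Let $B$ be a Hodge class on $Z_N(s)\times Z_N(s')$ with $\|B\|\leq N^6$. Suppose $B$ has a nonzero component at a pair of regular characters $(p,q),(p',q')$. Then
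$$q=kp\qquad\text{or}\qquad kp=k'p'+l'q'$$
for some integers $k\neq0,k',l'$ of absolute value at most $(\log N)^A$. The same holds with $p$ and $q$ exchanged.
\end{prop}

The holomorphic line in the $\chi$-eigenspace varies analytically with $(p,q)$, but jumps at the wall $p\in\bZ$. Roughly, the proposition says that a Hodge class cannot follow this jump unless another wall is met at the same time. The proof is deferred to Sections \ref{S:wall} and \ref{S:periods}.

In Section \ref{S:large} we apply Proposition \ref{P:wall} to fiber products. This bounds the level of a map in terms of the genus of its target, and classifies the maps with target of large genus. Only finitely many $(n,m)$ are then left for Proposition \ref{P:generic}.

\section{Maps which deform with the parameter}\label{S:deform}

In this section we prove Proposition \ref{P:generic}. Constants may depend on $n$ and $m$; in later sections they are absolute.

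\subsection{The Picard-Fuchs equation.} The function $K=\sin b\beta/\sin\beta$ of $u=\cos\beta=\cos\alpha/s$ satisfies $(1-u^2)K''-3uK'+(b^2-1)K=0$. Let $\vartheta=s\,\partial/\partial s$ at fixed $\alpha$, and set
$$\mathcal L=(\vartheta-1)^2-b^2-s^2(\vartheta^2-a^2).$$
The equation for $K$ reads $\mathcal LK=s^2(\partial_\alpha^2+a^2)K$, so
\begin{equation}\label{E:PF}
\mathcal L\,\omega_{a,b}=s^2\,d\big(\sin a\alpha\;\partial_\alpha K-a\cos a\alpha\;K\big).
\end{equation}

\begin{lem}\label{L:split}
The bundle $H^1(X_{n,m}(s),\bC)$ is a direct sum of flat rank two subbundles $\bL(a,b)\ni\omega_{a,b}$. After any finite base change these are irreducible and pairwise non-isomorphic.
\end{lem}

\begin{proof}
In the variable $s^2$, the operator $\mathcal L$ is hypergeometric. Its exponents are $(1\pm b)/2$ at $0$, $\pm a/2$ at $\infty$, and $0,0$ at $1$. Its monodromy lies in $SL(2,\bC)$, is irreducible because $a\pm b$ is not an odd integer, and is nontrivially unipotent at $1$. So the monodromy is Zariski dense. By \eqref{E:PF}, $\omega_{a,b}$ generates a flat subbundle $\bL(a,b)$ with this monodromy.

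If two of these representations are isomorphic on a finite index subgroup, then they differ by a quadratic character, by Schur's lemma. The traces at $0,1,\infty$ are $-2\cos\pi b$, $2$, $2\cos\pi a$. So $(a',b')$ is $(a,b)$ or $(1-a,1-b)$, and the latter violates $a'+b'<1$. Counting dimensions finishes the proof.
\end{proof}

\subsection{A family of counterexamples.} Suppose Proposition \ref{P:generic} is false. The maps in question have bounded degree, so they are parameterized by a scheme of finite type over $\B$, in which the counterexamples form a constructible set. We obtain an algebraic family $f:X_{n,m}(s)\to Y(s)$ of non-Chebyshev maps over a curve dominating $\B$. We freely replace this curve by finite covers and Zariski open subsets, and use $s$ as a local coordinate.

By Lemma \ref{L:split}, $f^*H^1(Y)$ is the sum of the $\bL(a,b)$ over a set $S$ with $|S|\geq2$. So the corresponding $\omega_{a,b}$ form a basis of $f^*H^{1,0}(Y)$. The monodromies about $s=\infty$ and $s=0$ preserve the rational subspace $f^*H^1(Y)$, with eigenvalues $e(\pm a)$ and $e(\pm b)$. Therefore
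\begin{equation}\label{E:five}
\text{if $|S|=2$, then any odd denominator of $a$ or $b$ is $3$ or $5$.}
\end{equation}

After a sign change, each point at infinity is approached as $\Im\alpha,\Im\beta\to+\infty$. Put $z=e^{i\alpha}$ and $w=e^{i\beta}$, so that $w/(1+w^2)=sz/(1+z^2)$ and
$$\omega_{a,b}=\tfrac12\,z^{-a}w^{1-b}\,\frac{(1-z^{2a})(1-w^{2b})}{1-w^2}\,\frac{dz}z .$$
Fractional powers are determined by $\alpha$ and $\beta$. With $\ell=1-a-b$, the primitive vanishing at infinity is
\begin{equation}\label{E:F}
F_{a,b}=\tfrac12\,s^{1-b}z^{\ell}\left(\frac1\ell-\frac{z^{2a}}{\ell+2a}-\frac{(sz)^{2b}}{\ell+2b}+\cdots\right).
\end{equation}
The bracket is a convergent power series in $z^{2a},(sz)^{2b},z^2,(sz)^2$, with coefficients independent of $s$. For $(a,b)\in S$, the function $F_{a,b}$ is pulled back from a local function on $Y$.

\begin{lem}\label{L:fiber}
For general $s$, the fiber of $f$ through a point at infinity contains only points at infinity.
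\end{lem}

\begin{proof}
Suppose it contains the image of $(\alpha_0,\beta_0)\in Z(s)$, varying with $s$. We first show that
\begin{equation}\label{E:base}
\cos\alpha_0=\cos\beta_0=0.
\end{equation}
For $(a,b)\in S$, the integral of $\omega_{a,b}$ from the point at infinity to $(\alpha_0,\beta_0)$ is a period on $Y$, so $\mathcal L$ annihilates it. The function differentiated in \eqref{E:PF} is $O(z^\ell)$ at infinity. Hence, if $\alpha_0$ is constant,
\begin{equation}\label{E:manin}
\sin a\alpha\;\partial_\alpha K=a\cos a\alpha\;K\quad\text{at }(\alpha_0,\beta_0).
\end{equation}

\emph{Case 1: $\sin a\alpha_0\sin b\beta_0=0$ for some $(a,b)\in S$.} By symmetry assume $\sin a\alpha_0=0$. Then $\alpha_0$ is constant, and \eqref{E:manin} gives $\sin b\beta_0=0$. So $\beta_0$ is constant too. Since $s$ varies, \eqref{E:base} follows.

\emph{Case 2: none of these products vanishes.} Then all the $F_{a,b}$ vanish to the same order on $Y$, so $\ell$ is constant on $S$. Distinct elements of $S$ therefore differ in both coordinates. For two of them write
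$$\frac{\omega_{a',b'}}{\omega_{a,b}}=\phi=\phi_1(\alpha)\phi_2(\beta),\qquad \phi_1=\frac{\sin a'\alpha}{\sin a\alpha},\quad\phi_2=\frac{\sin b'\beta}{\sin b\beta}.$$
If $a'>a$, then $\pi/a'$ is a zero of $\phi_1$, and so is $2\pi/a'$ unless $a'=2a$. These cannot both be zeros of the cosine. So, possibly after exchanging $\alpha$ and $\beta$, we may choose the two elements so that $\phi_1$ has a zero $\alpha_1$ with $\cos\alpha_1\neq0$, unless $S=\{(a,2a),(2a,a)\}$ with $1/a$ an odd integer. In that case $a=1/5$ by \eqref{E:five}, and $S$ gives exactly the one forms of $X^\pm_{5,5}(s)$. A map to a curve of genus at least two is determined up to isomorphism by the pulled back one forms \cite[Section 2.2]{BGGP}. So $f$ would be a Chebyshev map, and this case does not arise.

We claim that $\alpha_0$ is constant. If not, $2\cos(\alpha_0/n)$ takes every value on the completed parameter curve. So we may let $\alpha_0\to\alpha_1$ while $s$ tends to some $s_1\in\CP$. By \eqref{E:F}, $|\phi|\asymp|s|^{b-b'}$ where $|z|$ and $|sz|$ are less than a suitable constant. In the flat metric $|\omega_{a,b}|$, this region contains the ball about the point at infinity of radius
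$$r=c\min(|s|^{1-b},|s|^a),$$
with $c>0$ independent of $s$. The metric and $\phi$ are pulled back from $Y$, and $f$ maps balls onto balls of the same radius. So $|\phi|\asymp|s|^{b-b'}$ also on the $r$-ball about $(\alpha_0,\beta_0)$.

Now move $\alpha$ along the segment from $\alpha_0$ to $\alpha_1$, with $\beta$ following. On this path $K=O(r)$. Indeed, if $s_1=0$ then $|\cos\beta|\asymp1/|s|$ and $K=O(|s|^{1-b})$. If $s_1=\infty$ then $\cos\beta\to0$ and $K=O(1)$. Otherwise we may assume $\beta_0\to\beta_1$. Since $\phi_1(\alpha_0)\to0$, the function $\phi_2$ has a pole at $\beta_1$. So $\sin b\beta_1=0$, and $K$ is a holomorphic function of $\beta$ at $\beta_1$. In each case the path has length $o(r)$. But $\cos\alpha_1\neq0$, so for all but finitely many $s$ the path ends at a zero of $\phi$. This proves the claim.

If $\cos\alpha_0\neq0$, then $\beta_0$ varies with $s=\cos\alpha_0/\cos\beta_0$. The value of $\phi$ on our fiber is a constant times $s^{b-b'}$. So the meromorphic function $\phi_2$ is a multiple of $(\cos\beta)^{b'-b}$, which is impossible as $0<|b'-b|<1$. This proves \eqref{E:base}.

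It remains to exclude \eqref{E:base}. At such a point $K=\pm\sin b\beta_0$ and $\partial_\alpha K=\pm(b/s)\cos b\beta_0$. By \eqref{E:manin}, each $(a,b)\in S$ is of one of two types. With $t=\alpha-\alpha_0$, either
$$\cos a\alpha_0=\cos b\beta_0=0\quad\text{and}\quad F_{a,b}\sim\pm t,$$
or
$$\sin a\alpha_0=\sin b\beta_0=0\quad\text{and}\quad F_{a,b}\sim\pm ab\,t^3/(3s).$$
Compare with \eqref{E:F}. Two elements of the same type have the same $\ell$ and the same $b$, so they are equal. Hence $S$ consists of one $(a,b)$ of the first type and one $(a',b')$ of the second. Computing the limit of $F_{a',b'}/F_{a,b}^3$ at both points gives $\ell'=3\ell$ and $b'=3b-1$, and so $a'=3a-1$. Thus $a,b>1/3$. But $a$ and $b$ are ratios of odd integers, since $\alpha_0,a\alpha_0,\beta_0,b\beta_0$ are odd multiples of $\pi/2$. By \eqref{E:five}, $a=b=3/5$, contradicting $a+b<1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:generic}}]
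Let $(\alpha,\beta)$ be near infinity, and let $(\alpha',\beta')$ be a branch of a point in the same fiber. It is also near infinity by Lemma \ref{L:fiber}, and $F_{a,b}(\alpha',\beta')=F_{a,b}(\alpha,\beta)$ for $(a,b)\in S$. Comparing leading terms gives
$$\alpha'=\alpha+c_1+\varepsilon,\qquad\beta'=\beta+c_2+o(1),\qquad\varepsilon=o(1),$$
where $c_2-c_1$ and $ac_1-(1-b)c_2$ lie in $2\pi\bZ$. In particular $c_1,c_2$ do not vary with $s$. Put $\zeta=e^{2iac_1}$ and $\xi=e^{2ibc_2}$, so that $\zeta\xi=e^{2ic_2}$. By the implicit function theorem, $\varepsilon$ is a power series in the four variables of \eqref{E:F}:
$$i\varepsilon=\frac{\zeta-1}{1+a-b}\,z^{2a}+\frac{\xi-1}{1-a+b}\,(sz)^{2b}+\cdots.$$
Since $s$ varies, $z$ and $sz$ are independent variables. The resulting series in these two variables does not depend on $(a,b)\in S$.

Consider the terms free of $sz$. They are $O(z^2)$ if $\zeta=1$, and otherwise begin with the first displayed term, whose exponent is less than $2$. So if $\zeta\neq1$ for one element of $S$, then $\zeta\neq1$ for all. The exponent then determines $a$ and the coefficient determines $b$, contradicting $|S|\geq2$. Hence $\zeta=1$, and in the same way $\xi=1$.

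It follows that $\varepsilon=0$ and $(c_1,c_2)\in\Lambda_0$. This translation preserves $f$. So $X_{\Lambda(f)}(s)\to Y$ has degree one, a contradiction.
\end{proof}

\section{Targets of large genus}\label{S:large}

In this section we assume Proposition \ref{P:wall}. Throughout, $Y$ has genus $g\geq2$.

\subsection{Curves in a fiber product.} A curve $R\subset X_1\times X_2$, possibly reducible, with degrees $d_1,d_2$ over the factors has a K\"unneth component $B_R$, which is a Hodge class. Its operator norm is at most $\sqrt{d_1d_2}$, by Cauchy-Schwarz on $R$. The Hodge inner product is
$$\langle B_R,B_{R'}\rangle=d_1d_2'+d_2d_1'-R\cdot R'.$$

\begin{lem}\label{L:mass}
Let $R$ be a curve in $X_1\times_YX_2$, and let $H$ be a finite subgroup of $\operatorname{Aut}X_1\times\operatorname{Aut}X_2$. Let $\epsilon$ be the proportion of $h\in H$ for which $hR$ and $R$ share a component. Then the $H$-invariant part of $B=B_R$ satisfies
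$$\|B^H\|^2\leq(\epsilon+1/g)\|B\|^2.$$
\end{lem}

\begin{proof}
Let $e_j$ be the degree of $X_j\to Y$, and let $B_0$ be the pullback of the Hodge class of the diagonal of $Y$. Then $\|B_0\|^2=2ge_1e_2$ and $\langle B,B_0\rangle=2gd_1e_1=2gd_2e_2$. So $\|B\|^2\geq2gd_1d_2$. If $hR$ and $R$ share no component, then $\langle B,hB\rangle\leq2d_1d_2$. Now average over $H$.
\end{proof}

\begin{prop}\label{P:level}
The level $N$ of any map $f:X_{n,m}(s)\to Y$ satisfies $\log N\ll(\log g)^2$.
\end{prop}

\begin{proof}
View $f$ as a map on $Z_N(s)$. Its \emph{spectrum} is the set of $\chi$ such that $f_*$ is nonzero on the eigenspace $H_\chi\subset H_1(Z_N(s),\bC)$. The spectrum consists of regular characters. A map to $Y$ is determined by its action on homology, so $N$ is the least common multiple of their orders. Let $\chi=(p,q)$ be one of largest order $k$. We first show that $k\ll g^3$, and may assume $k$ is large.

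For each prime power $\ell^v$ exactly dividing $k$, choose $h_\ell\in\Lambda_0/N\Lambda_0$ with $\chi(h_\ell)\neq1$, which is killed by every character of order not divisible by $\ell^v$. (Take an element of $\ell$-power order on which $\chi$ has order $\ell^v$, and raise it to the power $\ell^{v-1}$.) The morphism of integral Hodge structures $f_*\circ\prod(h_\ell-1)$ is nonzero on $H_\chi$, and is supported on characters of order exactly $k$. Its operator norm is at most $k\sqrt{\deg f}\leq kN$.

The cover $Z_N\to Z_k$ has no nontrivial unramified subcover, so it is surjective on integral homology. It multiplies norms by $N/k$ on the orthogonal complement of the kernel. Our morphism therefore descends to $\psi:H_1(Z_k,\bZ)\to H_1(Y,\bZ)$, of norm at most $k^2$. Then $B(\gamma,\gamma')=\psi\gamma\cdot\psi\gamma'$ is a Hodge class on $Z_k\times Z_k$, of rank at most $2g$ and with $\|B\|\leq k^6$. For each $t\in(\bZ/k)^*$, it is nonzero on $H_{t\chi}\times H_{-t\chi}$, by Galois conjugation and the Riemann bilinear relations on $Y$.

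Put $L=(\log k)^A$. The relations $q=jp$ and $p=j'q$ with $|j|,|j'|\leq L$ cannot both hold, since regularity gives $|j|\geq2$ and then $k\leq L^2+1$. So, after exchanging $p$ and $q$ if necessary, $p$ has order at least $\sqrt k$ and there is no relation $q=jp$ with $|j|\leq L$. If $B$ is nonzero on $H_{t\chi}\times H_{-t'\chi}$, then Proposition \ref{P:wall} gives
$$(t/t')\,jp=j'p+l'q,\qquad j\neq0,\quad |j|,|j'|,|l'|\leq L.$$
The proportion of units $t/t'$ satisfying one such equation is at most $1/\varphi(\ord jp)$. So the proportion satisfying any of them is at most $k^{-1/3}/2$. We may therefore greedily choose at least $k^{1/3}$ units $t$ on which $B$ is block diagonal. Thus $2g\geq k^{1/3}$.

If $g$ is bounded, so is $N\leq k!$. Let $g$ be large and put $r=\lfloor\log_2k\rfloor+1$. Suppose $N$ has $r$ prime divisors $\ell>2r$, and choose a subgroup of $\Lambda_0/\Lambda(f)$ of each order $\ell$. Every character in the spectrum has order less than $2^r$, so it is trivial on one of these subgroups. Lemma \ref{L:mass}, applied to the graph of $f$ on $Z_{\Lambda(f)}$, gives
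$$1\leq\sum_\ell(1/\ell+1/g)<1/2+r/g,$$
which is false. So $N$ has at most $3r$ prime divisors, and $N\leq k^{3r}$.
\end{proof}

\begin{prop}\label{P:rigid}
There is an absolute constant $g_0$ with the following property. Let $f:X_{n,m}(s)\to Y$ and $f':X_{n',m'}(s')\to Y$ be maps, with $s,s'\in\B$ and $g\geq g_0$. Then every local branch of $f(\alpha,\beta)=f'(\alpha',\beta')$ has the form
$$(\alpha',\beta')=(\pm\alpha,\pm\beta)+\pi(k,l),\qquad s'=(-1)^{k+l}s,$$
with $k,l\in\bZ$, or the same form with $(\alpha,\beta,s)$ replaced by $(\beta,\alpha,1/s)$.
\end{prop}

\begin{proof}
Take a sequence of counterexamples with $g\to\infty$. Let $\Lambda,\Lambda'$ be the lattices of $f,f'$, let $N_1,N_2$ be their levels, and put $N=N_1N_2$. Call a quantity \emph{small} if it is at most $(\log N)^{O(1)}$ along the sequence. By Proposition \ref{P:level}, $g$ eventually exceeds every small quantity. So do $N_1$ and $N_2$, since $g\leq N_j^2$.

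Identify $\Lambda_0$ with $\bZ^2$ using $\rho_1,\rho_2$. If $(k,l)\in\Lambda$ then $(l,k)\in\Lambda$. So $\rho_1$ has order $N_1$ modulo $\Lambda$, and $N_1$ divides $k^2-l^2$. Also $\Lambda$ cannot contain two independent small vectors. Hence
\begin{equation}\label{E:short}
\text{the small vectors of $\Lambda$ all lie on one of the lines $k=\pm l$,}
\end{equation}
and likewise for $\Lambda'$.

Write $Z=Z_\Lambda(s)$ and $G=\Lambda_0/\Lambda$, and similarly $Z',G'$. The branch determines an irreducible component $R$ of $Z\times_YZ'$. Let $G_R$ be its stabilizer in $G\times G'$. If $(h,1)\in G_R$ then $f\circ h=f$, so $h=1$. Thus $G_R$ embeds in $G$, and likewise in $G'$.

\emph{Step 1: $G_R$ has small index in $G$ and in $G'$.} Let $\widetilde R$ be the union of the at most sixteen images of $R$ under sign changes in the two factors. Its class $B$ involves only regular characters. The pullback of $\widetilde R$ to $Z_N(s)\times Z_N(s')$ has degrees at most $N^2$, so its class has norm at most $N^6$.

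Apply both forms of Proposition \ref{P:wall}. Each character occurring in $B$ is trivial on one of a small number of subgroups $H\subset G\times G'$, of two kinds:
\begin{itemize}
\item $H$ is generated by $(\rho_1^k\rho_2^{-1},1)$ or by $(\rho_2^k\rho_1^{-1},1)$, with $k$ small and $|k|\geq2$;
\item $H$ is generated by two elements $(\rho_1^k,*)$ and $(\rho_2^l,*)$, with $k,l$ small and nonzero.
\end{itemize}
For one such $H$, the ratio $\|B\|^2/\|B^H\|^2$ is small. By Lemma \ref{L:mass}, $1/\epsilon$ is small. So some component of $\widetilde R$ has a stabilizer of small index in $H$. Conjugation by sign changes preserves both kinds of subgroup, so we may assume this component is $R$. A subgroup of the first kind meets $G_R$ trivially, and its order is not small by \eqref{E:short}. So $H$ is of the second kind, and $[G:G_R]$ is small. By symmetry so is $[G':G_R]$.

\emph{Step 2: $R$ has small degree over $Z$ and $Z'$.} On $R$ we have $f\circ h=f'\circ h'$ for all $(h,h')\in G_R$. So the maps $(f\circ h)$ and $(f'\circ h')$ to $Y^{G_R}$ have the same image. Let $Y_1$ be its normalization. Then $R\subset Z\times_{Y_1}Z'$, and $G_R$ acts faithfully on $Y_1$, which covers $Y$. By Riemann-Hurwitz and the Hurwitz bound,
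$$\deg(Z\to Y_1)\leq\frac{g(Z)-1}{g(Y_1)-1}\leq\frac{84\,|G|}{|G_R|}.$$
This is small, and the same holds for $Z'$.

\emph{Step 3: a linear relation.} Let $\overline R$ be the normalization of $R/G_R$. By Steps 1 and 2, the functions $P,Q,P',Q'$ have small degree on $\overline R$. For each point of $\overline R$, the vector
$$(\ord P,\ord Q,\ord P',\ord Q')\in\bZ^2\times\bZ^2$$
is small. It represents an element of $G_R$, namely the local monodromy of $R$ over $\overline R$. Let $W\subset\bR^2\times\bR^2$ be the span of these vectors. It projects onto both factors. By Cramer's rule, $W\cap(\bR^2\times0)$ is spanned by small integer combinations of these vectors, and such combinations lie in $\Lambda\times0$. By \eqref{E:short}, this intersection is zero or a diagonal line. The same holds for the other factor.

If $\dim W=3$, then $W$ has an equation $x_3\pm x_4=c_0(x_1\pm x_2)$ with $c_0\in\bQ^*$, the signs being independent. If $\dim W=2$, then $W$ is the graph of an isomorphism. This takes axes to axes, because $P$ and $Q$ have disjoint divisors, as do $P'$ and $Q'$. Its two nonzero entries have the same absolute value, because $\deg P=\deg Q$ and $\deg P'=\deg Q'$. So such an equation again holds on $W$.

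A function on $\overline R$ with trivial divisor is constant. So, after exchanging the coordinates of $Z(s)$ or $Z(s')$ if necessary, our branch satisfies
$$\beta'=c_0\beta+c.$$

\emph{Step 4: branch points.} Redefine $n$ to be the order modulo $\Lambda$ of the translation $\alpha\mapsto\alpha+2\pi$. As a multivalued function of $\beta$, the map $f$ has $n$ distinct branches $f(\alpha+2\pi j,\beta)$. Its Riemann surface is the cover $T_n(x)=2s\cos\beta$ of the $\beta$-plane. We have $n\geq2$, as there is no map $\bC\to Y$. The map $f'$ continues the same germ. So this cover is isomorphic to $T_n(x')=2s'\cos\beta'$.

The first cover is branched over $\pm\beta_0+\varpi\bZ$, where $s\cos\beta_0=-1$, and $\varpi=2\pi$ for $n=2$, $\varpi=\pi$ for $n\geq3$. These two cosets are distinct, because $s\in\B$. Comparing with the second cover gives $|c_0|=1$, and after a sign change $c_0=1$. Adding the two cosets gives $2c\in\varpi\bZ$.

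Suppose $c\notin\pi\bZ$, so that $n\geq3$ and $c$ is an odd multiple of $\pi/2$. The reflection $\beta'\mapsto-\beta'$ has a lift to the second cover which fixes the fiber over $\beta'=0$ pointwise. This reflection negates $\cos\beta$. For even $n$ it has no lift to the first cover, since $T_n$ has different numbers of critical points over $2$ and $-2$. For odd $n$ the first cover has no nontrivial deck transformation, so the only lift is $x\mapsto-x$. That does not fix the fiber $T_n(x)=0$ pointwise.

Hence $c\in\pi\bZ$. Equality of the branch sets now gives $s'\cos\beta'=\pm s\cos\beta$, so $\alpha'\in\pm\alpha+\pi\bZ$. The branch has the stated form after all.
\end{proof}

\section{Covering relations between $\T(n,m)$ and $\T(n',m')$}

\begin{proof}[\textbf{Proof of Theorem \ref{T:maps}}]
Let $f$ have target $Y$ of genus $g\geq g_0$, and apply Proposition \ref{P:rigid} with $f'=f$. The second form requires $s=\pm1/s$, that is, $s=\pm i$. In the first form $k+l$ is even, so $\pi(k,l)\in\Lambda(f)$. Thus $X_{\Lambda(f)}(s)\to Y$ has degree one if $s\neq\pm i$.

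If $2\leq g<g_0$, then by Proposition \ref{P:level} the level divides an absolute constant $n_0$. So $f$ descends from $Z(s)$ to $X_{n_0,n_0}(s)$. Let $E$ consist of $\pm i$ and the exceptions in Proposition \ref{P:generic} for $(n_0,n_0)$.
\end{proof}

We use the following results of Hooper \cite{H}, as recorded in \cite[Corollary 1.5]{W}. Up to order, $\T(n,m)$ is arithmetic exactly for
$$(n,m)=(2,3),\ (2,4),\ (2,6),\ (3,3),\ (4,4),\ (6,6),$$
and it is otherwise primitive. The first five have genus one, and the last has genus four. In the non-arithmetic case with $n\neq m$, the orbifold has signature $(n/2,m/2,\infty,\infty)$ if both are even, and $(n,m,\infty)$ if not. For $n=m$ the signature is that of $\T(2,n)$, but the genus is larger. So in genus at least two, $\T(n,m)$ determines $\{n,m\}$.

\begin{lem}\label{L:which}
Suppose that $X_\Lambda(s)$ has genus at least two and, for infinitely many $s$, lies on a Teichm\"uller curve $\C$ generated by an abelian differential. Then $\Lambda$ is some $\Lambda(n,m)$, or is rectangular with $n,m$ even. If $\C=\T(n',m')$, then $\Lambda$ is $\Lambda(n',m')$ or $\Lambda(m',n')$.
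\end{lem}

\begin{proof}
The whole family lies on $\C$. The generating differential and its conjugate span a flat subbundle after a base change. So the generator is some $\omega_{a,b}$, by Lemma \ref{L:split}. A ratio $\tau_{a,b}$ of two of its periods is a coordinate on the Teichm\"uller disk. For any other $\omega_{a'',b''}$ on $X_\Lambda(s)$, the ratio $\tau_{a'',b''}$ is therefore a meromorphic function of $\tau_{a,b}$ on that disk.

In suitable bases, $\tau_{a,b}\sim s^{2b}$ and $\tau_{a'',b''}\sim s^{2b''}$ as $s\to0$. The values of $\tau_{a,b}$ fill a punctured neighborhood of $0$, so $0$ is interior to the disk. Hence $b''\in b\bZ$. Using $s=\infty$ we get $a''\in a\bZ$.

If $\Lambda$ is centered with $n,m$ odd, then $(1/n,2/m)$ and $(2/n,1/m)$ both occur. This forces $(a,b)=(1/n,1/m)$, which does not occur. That proves the first claim. In the remaining cases $(1/n,1/m)$ does occur, so it gives the generator.

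If $\Lambda$ is rectangular with $n,m$ even, the generator is pulled back from $X^\pm_{n,m}(s)$. So $\C$ is not a non-arithmetic $\T(n',m')$. It is not $\T(6,6)$ either, since $X_{2,4},X_{2,6},X_{4,4},X_{6,6}$ have genus $1,2,3,10$. The second claim follows.
\end{proof}

Corollary \ref{C:teich} follows from Theorem \ref{T:maps} and Lemma \ref{L:which}, since only finitely many lattices contain $\Lambda(n,m)$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:cov}}]
By hypothesis, neither $\Lambda(n',m')$ nor $\Lambda(m',n')$ contains $\Lambda(n,m)$. Let $f$ map the point on $\T(n,m)$ with parameter $s$ to the point on $\T(n',m')$ with parameter $s'$.

Suppose $g\geq g_0$. If $s,s'\in\B$, apply Proposition \ref{P:rigid} with $f'$ the quotient map to $X_{\Lambda(n',m')}(s')$. It shows that $\Lambda(f)$ is $\Lambda(n',m')$ or $\Lambda(m',n')$, a contradiction. So $s$ or $s'$ is $0$ or $\infty$. If the points with parameters $s_1,s_2\in\B$ cover the same target, the proposition gives $s_2=\pm s_1^{\pm1}$. This leaves at most $2+2\cdot4$ sources.

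Suppose $g<g_0$. If $s\in\B\setminus E$, the target is $X_{\Lambda(f)}(s)$. There are only finitely many lattices $\Lambda$ and pairs $(n',m')$ for which $X_\Lambda(s)$ and $\T(n',m')$ have genus between $2$ and $g_0$. For each choice with $\Lambda\neq\Lambda(n',m'),\Lambda(m',n')$, Lemma \ref{L:which} leaves finitely many $s$. So $s$ lies in a finite set independent of $n,m,n',m'$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:iff}}]
By Wright's theorem and Theorem \ref{T:cov}, it remains to prove necessity when $\T(n',m')=\M_1$. If every point covers an elliptic curve, then uncountably many do so with the same degree, and we get a family of such maps. So, after a base change, some $\bL(a,b)$ on $X_{\Lambda(n,m)}(s)$ is defined over $\bQ$. Its invariant trace field
$$\bQ(\cos^2\pi a,\ \cos^2\pi b,\ \cos\pi a\cos\pi b)$$
is unchanged by base change \cite[Chapter 3]{MR}, and hence equals $\bQ$. As $a+b<1$, this forces $(a,b)=(1/n'',1/m'')$ for one of the arithmetic pairs. The stabilizer of $\omega_{a,b}$ in $\Lambda_0$ is $\Lambda(n'',m'')$, so $(n'',m'')$ divides $(n,m)$. Finally $\T(n'',m'')=\M_1$, except for $(6,6)$, which we replace by its divisor $(3,3)$.
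\end{proof}

\section{Crossing a wall}\label{S:wall}

In this section we prove Proposition \ref{P:wall}. The substitution $V\mapsto1/V$ inverts $s$ and negates $q$, so we may assume $|s|,|s'|\leq1$. The substitution $U\leftrightarrow V$ exchanges $p$ and $q$, so it suffices to prove the first assertion.

\subsection{Two lemmas.} We need estimates for periods which are uniform in $s$. Set
$$\lambda=s^2,\qquad\Theta=1+\log^+\frac1{|1-\lambda|},\qquad\kappa=(1-e(p))(1-e(q)).$$
The first lemma is proved in Section \ref{S:periods}.

\begin{lem}\label{L:periods}
There are classes $\gamma_1,\gamma_2\in H_1(Z_N(s),\bZ)$ and a holomorphic function $\Pi=(\Pi_1,\Pi_2)$ on the open set
$$-\tfrac12<\Re p<\tfrac32,\quad0<\Re q<1,\quad\Re p\neq\Re q,\quad|\Im p|,|\Im q|<1$$
with the following properties. Put $\tPi(p,q)=\overline{\Pi(1-\bar p,1-\bar q)}$.
\begin{enumerate}
\item Let $\chi=(p,q)$ be regular, with $0<p,q<1$. Then $\Pi$ and $\tPi$ are the periods over $\gamma_1,\gamma_2$ of a holomorphic and an antiholomorphic form of character $\chi$, each of squared Hodge norm $\gg\Theta$. Moreover $|\det(\Pi,\tPi)|\gg N^{-4}\Theta$ and $\Pi_2\tPi_2\neq0$.
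\item If $\Re q$, $1-\Re q$ and $|\Re(p-q)|$ are at least $\eta$, then
$$\Pi_2=2\pi i+O(|1-\lambda|/\eta),\qquad\Pi_1=\frac{\kappa\Theta}{2\pi i}\Pi_2+O(1/\eta).$$
The same holds for $\tPi$, with $-i$ in place of $i$.
\item For real $p,q$ with $0<|p|<\min(q,1-q)$,
$$\det\big(\Pi(p,q),\Pi(p+1,q)\big)=2\pi i\kappa/p.$$
\end{enumerate}
\end{lem}

The second lemma extrapolates a short way past the end of a row of zeros.

\begin{lem}\label{L:extra}
There is an absolute constant $0<c<1$ with the following property. Let $0<\delta\leq1$, and let $K$ be half a positive odd integer. Suppose $\Psi$ is holomorphic on $|z|\leq K$, vanishes at the negative integers there, and satisfies $|\Psi(z)|\leq e^{\pi(1-\delta)|\Im z|}$. Then
$$\log|\Psi(z)|\leq-c\delta^2K+O(\sqrt K)\qquad\text{for }|z|\leq c\delta^2K.$$
\end{lem}

\begin{proof}
Let $h=\Re\big((-z/K)^{1/2}-(-z/K)^{3/2}\big)$, which is harmonic off $[0,K]$. On $|z|=K$ we have $Kh\leq2|\Im z|$. On the half strip $\Re z\geq-\frac12$, $|\Im z|\leq\frac12$ we have $Kh=O(\sqrt K)$. Remove this half strip from the disk. On what remains $\Psi/\sin\pi z$ is holomorphic, and $|\sin\pi z|\gg e^{\pi|\Im z|}$ on the boundary. The maximum principle gives $\log|\Psi/\sin\pi z|+\delta Kh\leq O(\sqrt K)$. So on the whole disk
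$$\log|\Psi|\leq\pi|\Im z|-\delta Kh+O(\sqrt K).$$
On the circle $|z|=\delta^2K/36$, the function $\pi|\Im z|-\delta Kh$ is $O(\delta^2K)$. Its mean there is at most $(\frac1{18}-\frac1{3\pi})\delta^2K<-\delta^2K/20$. The claim follows from the Poisson inequality for the subharmonic function $\log|\Psi|$.
\end{proof}

\subsection{Galois orbits.} Suppose Proposition \ref{P:wall} is false, and take a sequence of counterexamples with $A\to\infty$. Then $N\to\infty$, because $Np=0$. As before, \emph{small} means at most $(\log N)^{O(1)}$. We pass to subsequences freely, and write $a\preceq b$ for $|a|\leq N^{O(1)}b$. Vectors have the sup norm.

Let $v=(p,q,p',q')\in(\bR/\bZ)^4$ have order $d$, and call the elements $t\in(\bZ/d)^*$ \emph{units}. A \emph{relation} is a vector $h\in\bZ^4$ with $h\cdot v=0$. There is no small relation of either type in Proposition \ref{P:wall}.

Choose linearly independent small relations, as many as is possible along any subsequence. Let $W\subset\bR^4$ be their common kernel, and $\bT$ its image in $(\bR/\bZ)^4$. The order $D$ of $v$ modulo $\bT$ is small, since it divides a nonzero minor of the matrix of these relations. So for small $h\in\bZ^4$, the order of $h\cdot v$ divides $D$ if $h\in W^\perp$. Otherwise, by maximality, this order eventually exceeds every small quantity.

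\begin{lem}\label{L:dense}
Let $y\in v+\bT$ and let $L$ be small. The proportion of units $t$ with $|tv-y|\leq1/L$ is at least the reciprocal of a small quantity.
\end{lem}

\begin{proof}
We may assume $L\geq\log N$ is an integer. Let $F(x)=\prod_j\cos^{2L^3}\pi x_j$. Its Fourier coefficients are nonnegative, have sum $1$ and small support, and $\widehat F(0)\geq(2L^3+1)^{-4}$. The average of $e(th\cdot v)$ over units is a Ramanujan sum divided by $\varphi(d)$, of modulus at most $1/\varphi(\ord h\cdot v)$. So the frequencies $h\notin W^\perp$ contribute less than the reciprocal of any small quantity to the average of $F(tv-y)$.

For each $t$, the other frequencies sum to the mean of $F$ over $tv-y+\bT$. This is nonnegative, and is at least $\widehat F(0)$ if $t\equiv1\bmod D$. So the average of $F(tv-y)$ is at least $\widehat F(0)/(2D)$. Finally $F\leq1$, and $F(x)\leq1/N$ when $|x|>1/L$.
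\end{proof}

We now choose a point on the wall. There is a small primitive integer vector $w=(w_1,w_2,0,0)\in W$ with $w_1>0$. Otherwise, by Cramer's rule, $W^\perp$ would contain a small integer vector $(k,0,k',l')$ with $k\neq0$, and $D$ times it would be a forbidden relation.

Each of the functions $x_3$, $x_4$, $x_3-x_4$, $x_2-w_2x_1$ on $v+\bT$ is uniformly distributed, or is a constant of order dividing $D$. Such a constant is nonzero, by regularity and because $q\neq w_2p$. So at some point all four are at distance at least $\eta=1/(10D)$ from $0$. Move this point in the direction $w$ until $x_1=0$. If $w_1=1$, then $x_2$ is now at distance at least $\eta$ from $0$. If $w_1>1$, we can arrange the same, as the available values of $x_2$ form a coset of $\frac1{w_1}\bZ/\bZ$. Lifting to $\bR^4$, we get a point $y$ over $v+\bT$ with
$$y_1=1,\qquad y_2,y_3,y_4\in[\eta,1-\eta],\qquad|y_3-y_4|\geq\eta.$$

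Next we choose a direction across the wall. Let $L$ be small, and apply Lemma \ref{L:dense} to $v+2w/L$. This gives an integer $t_1$ and a lift $u\in\bR^4$ of $t_1v$ with
$$u_1\geq1/L,\qquad|u|\leq3|w|/L.$$
We will take $L$ to be a sufficiently large power of $\log N$.

\subsection{The size of the periods of $B$.} For a unit $t$, let
$$M_{jk}(t)=\sum_{h,h'\in\Lambda_0/N\Lambda_0}\chi(h)^{-t}\chi'(h')^{-t}\,B(h\gamma_j,h'\gamma_k'),$$
where primes refer to $s'$ and $\chi'=(p',q')$. These matrices are the Galois conjugates of one matrix over $\bZ[e(1/d)]$. Up to the factor $N^4$, $M(t)$ is the period matrix of the component of $B$ at $tv$. Evaluate $\Pi,\Pi',\kappa,\kappa'$ at the lift of $tv$ to $(0,1)^4$. Since $B$ has type $(1,1)$, Lemma \ref{L:periods}(1) gives
\begin{equation}\label{E:M}
M(t)=c_1\,\Pi\otimes\tPi'+c_2\,\tPi\otimes\Pi',\qquad c_1,c_2\preceq(\Theta\Theta')^{-1/2}.
\end{equation}
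For $t=1$ the coefficients are not both zero. Since $\Pi',\tPi'$ are independent and $\Pi_2\tPi_2\neq0$, \emph{the second row of $M$ is nonzero}. Likewise the second column is nonzero. We will reach a contradiction by showing that the second row vanishes.

Define $[M;X,X']$ to be linear in $M$, with
$$[Y\otimes Y';X,X']=\det(Y,X)\det(Y',X').$$
Then \eqref{E:M} gives
\begin{equation}\label{E:rel}
[M(t);\Pi,\Pi']=[M(t);\tPi,\tPi']=0.
\end{equation}

We claim that all $M_{jk}(t)\preceq1$, and that either $\Theta,\Theta'\preceq1$, or else
\begin{equation}\label{E:cusp}
M_{22}=0\quad\text{and}\quad M_{11}\pm\frac{\kappa\Theta M_{21}+\kappa'\Theta'M_{12}}{2\pi i}\preceq1
\end{equation}
for both signs and all units. Lemma \ref{L:periods}(2), with $1/N$ in place of $\eta$, and \eqref{E:M} give
$$M_{11}\preceq\sqrt{\Theta\Theta'},\quad M_{12}\preceq\sqrt{\Theta/\Theta'},\quad M_{21}\preceq\sqrt{\Theta'/\Theta},\quad M_{22}\preceq1/\sqrt{\Theta\Theta'}.$$
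So we may assume $\Theta\Theta'$ exceeds every power of $N$. A nonzero algebraic integer has a conjugate of modulus at least one. Hence $M_{22}=0$, and so $M_{12},M_{21}\neq0$. This forces $\Theta\preceq\Theta'\preceq\Theta$, and then $M_{12},M_{21}\preceq1$. Now $|1-\lambda|,|1-\lambda'|\leq e^{-N}$, so $\Pi_2,\Pi_2',\tPi_2,\tPi_2'$ tend to $\pm2\pi i$. Substituting Lemma \ref{L:periods}(2) in \eqref{E:rel} gives \eqref{E:cusp}. Adding the two signs gives $M_{11}\preceq1$.

\subsection{The auxiliary function.} Put $\delta=1/\log N$, and take $L$ large enough that $|u|\leq\delta/4$. Let $J$ be the set of $j\bmod d$ for which $jt_1/d$ is within $\delta$ of $1/2$ modulo $1$. The order of $t_1/d$ is at least $1/|u|$, so $|J|\leq3\delta d$.

We seek $\mu\in\bZ[e(1/d)]$ with
$$\operatorname{Tr}\big(\mu\,e(-j/d)\,M(1)\big)=0\qquad(j\in J),$$
where the trace to $\bQ$ is taken entry by entry. In the power basis these are at most $12\delta d\leq\varphi(d)/2$ linear equations in $\varphi(d)$ unknowns, with integer coefficients $\preceq1$. Siegel's lemma states that $k$ such equations in $n\geq2k$ unknowns, with coefficients bounded by $H\geq 1$, have a nonzero integer solution bounded by $nH$. So there is a solution $\mu\neq0$ whose conjugates satisfy $\mu(t)\preceq1$.

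Put $M^*(t)=\mu(t)M(t)$ for units, and $M^*(t)=0$ for the other $t\in\bZ/d$. The Fourier coefficients of $M^*$ vanish on $J$. So for each $t_0$, the sequence $k\mapsto M^*(t_0+kt_1)$ is interpolated by a trigonometric polynomial $M^*_{t_0}(z)=\sum m_\theta e(\theta z)$, with $\theta\in\frac1d\bZ$, $|\theta|\leq\frac12-\delta$ and $m_\theta\preceq1$.

Let $K$ be the largest half odd integer with $K\leq\eta/(16|u|)$. Call a unit $t$ \emph{good} if $tv$ has a lift $x$ with
$$|x-y|\leq\eta/8,\qquad1<x_1\leq1+c\delta^2Ku_1.$$
We have $Ku_1\geq\eta/(96|w|)$. Apply Lemma \ref{L:dense} to a point slightly beyond $y$ in the direction $w$. The proportion of good units is at least $1/L_0$, where $L_0$ is small and \emph{independent of $L$}.

For good $t$, write $x=x^0+ju$ with $1\leq x^0_1<1+u_1$ and $j$ an integer, $0\leq j\leq c\delta^2K$. Put $t_0=t-jt_1$ and
$$\Psi(z)=\big[M^*_{t_0}(z);\ \Pi(x^0+zu),\ \Pi'(x^0+zu)\big].$$
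Here $\Pi$ uses the first two coordinates and $\Pi'$ the last two. For $|z|\leq K$ the argument is within $\eta/4$ of $y$, so $\Psi$ is holomorphic. At negative integers the argument lies in $(0,1)^4$, so $\Psi$ vanishes there by \eqref{E:rel}. Moreover
$$\Psi(z)\preceq e^{\pi(1-\delta)|\Im z|}.$$
This is immediate from Lemma \ref{L:periods}(2) if $\Theta,\Theta'\preceq1$. In the case \eqref{E:cusp}, substitute that lemma in the definition of $\Psi$. The only term not obviously of this size is $\Pi_2\Pi_2'$ times
$$M^*_{11}-(\kappa\Theta M^*_{21}+\kappa'\Theta'M^*_{12})/(2\pi i).$$
This is a trigonometric polynomial in $z$ with frequencies in $\frac1d\bZ$, of modulus at most $\frac12-\delta+2|u|\leq\frac12(1-\delta)$. It is $\preceq1$ at every integer by \eqref{E:cusp}. So its coefficients are $\preceq1$, and the bound follows.

Lemma \ref{L:extra} now gives $\Psi(j)\preceq e^{-c\delta^2K/2}$, once $L$ is large enough. On the other hand, the lift of $tv$ to $(0,1)^4$ has first coordinate $x_1-1$. So \eqref{E:M} gives
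$$\Psi(j)=\mu(t)\,c_1\det\big(\Pi(x_1-1,x_2),\Pi(x_1,x_2)\big)\det(\tPi',\Pi').$$
By Lemma \ref{L:periods}(1) and (3), $\mu(t)c_1\Theta'\preceq e^{-c\delta^2K/2}$. The same argument with $\tPi,\tPi'$ in the definition of $\Psi$, and the other sign in \eqref{E:cusp}, gives this bound for $\mu(t)c_2\Theta'$. By \eqref{E:M}, the second row of $M^*(t)$ is $\preceq e^{-c\delta^2K/2}$ for every good $t$.

Each entry in the second row of $M^*(1)$ is thus an algebraic integer whose norm has modulus at most
$$\left(N^{O(1)}e^{-c\delta^2K/(2L_0)}\right)^{\varphi(d)}.$$
Choose $L$ so that $K\geq(L_0\log N)^{10}$. Then this is less than one, so the second row of $M$ is zero. This contradiction proves Proposition \ref{P:wall}. \qed

\section{Computing periods}\label{S:periods}

\begin{proof}[\textbf{Proof of Lemma \ref{L:periods}}]
Put $w=P/s$. After rescaling $U$ and $V$, the curve $Z_N(s)$ is given by $U^N=w$ and $V^N=(1-\lambda w)/(1-w)$. Let $L=-\log\lambda$, with $|\Im L|\leq\pi$. Put $\nu=e^{-(p-q)L}$ if $\Re p>\Re q$, and $\nu=1$ otherwise. We use the holomorphic form
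$$\omega_\chi=\nu\,w^{p-1}(1-w)^{-q}(1-\lambda w)^{q-1}dw$$
and the antiholomorphic form $\overline{\omega_{-\chi}}$. With principal branches, set
\begin{align*}
I_1&=\int_0^1w^{p-1}(1-w)^{-q}(1-\lambda w)^{q-1}dw,\\
I_2&=\int_0^Le^{(p-q)z}(1-e^{-z})^{-q}(1-e^{z-L})^{q-1}dz.
\end{align*}

Let $\gamma_1$ be $(1-\rho_1)(1-\rho_2)$ applied to the principal lift of $[0,1]$. It is closed because $\rho_1$ and $\rho_2$ each fix one endpoint. Take a simple loop closely surrounding the arc $w=e^z$, $z\in[0,L]$, which joins $1$ to $1/\lambda$. This loop has trivial monodromy and crosses $[0,1]$ once. Let $\gamma_2$ be the lift meeting the principal lift of $[0,1]$. With a suitable orientation, the periods of $\omega_\chi$ are
$$\Pi=\nu\,(\kappa I_1,\ 2i\sin(\pi q)\,I_2).$$
This formula defines $\Pi$ on the stated open set, since $\kappa$ cancels the simple pole of the continuation of $I_1$ at $p=0$.

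\emph{Proof of (2).} The interval $[0,\frac12]$ contributes $2^{-p}/p+O(1)$ to $I_1$. On $[\frac12,1]$ put $r=1-w$. Then $1-\lambda w=r+(1-\lambda)w$ has modulus $\asymp r+|1-\lambda|$. The range $r\leq|1-\lambda|$ contributes $O(1/\eta)$. On the rest, the integrand is $r^{-1}(1+O(r+|1-\lambda|/r))$. So
$$\kappa I_1=\kappa\Theta+O(1/\eta).$$
On the segment $[0,L]$ we have $|1-e^{-z}|\asymp\min(1,|z|)$, which gives $\nu I_2=O(1/\eta)$. For $|L|\leq1$, comparison with the beta integral gives $I_2=\pi/\sin\pi q+O(|L|/\eta)$, and $\nu=1+O(|L|)$. Since $\nu$ and $\Theta|1-\lambda|$ are bounded, (2) follows.

\emph{Proof of (3).} We use Dixon's formula \cite{D}. For real $a_0<a_1<a_2$ and positive $s_0,s_1,s_2$,
$$\det\left(\int_{a_{j-1}}^{a_j}w^{k-1}\prod_{l=0}^2|w-a_l|^{s_l-1}dw\right)_{j,k=1,2}=\frac{\prod\Gamma(s_l)}{\Gamma(\sum s_l)}\prod_{j<l}(a_l-a_j)^{s_j+s_l-1}.$$
For $0<\lambda<1$ and $p>0$, take $(a_l)=(0,1,1/\lambda)$ and $(s_l)=(p,1-q,q)$. This gives
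$$I_1(p,q)I_2(p+1,q)-I_2(p,q)I_1(p+1,q)=\frac{\pi\lambda^{q-p-1}}{p\sin\pi q}.$$
The identity extends by analytic continuation. In the range of (3) the two factors $\nu$ are $1$ and $\lambda^{p+1-q}$, and (3) follows.

\emph{Proof of (1).} Integrate $|\omega_\chi|^2$ over $\frac14<|w|<\frac12$ if $p<q$, and over $2<|\lambda w|<4$ if $p>q$. This gives $\|\omega_\chi\|^2\gg1$. If $|1-\lambda|<\frac1{10}$, the annulus $2|1-\lambda|<|1-w|<\frac12$ gives $\|\omega_\chi\|^2\gg\Theta$. So the latter bound always holds.

Let $\Omega_{jk}=N^{-2}\sum_h\overline{\chi(h)}\;h\gamma_j\cdot\gamma_k$. Distinct lifts of a simple loop are disjoint, so $\Omega_{22}=0$. The single crossing gives $|\Omega_{12}|=|\Omega_{21}|=N^{-2}|\kappa|$. The Riemann bilinear relations read
$$\pm i\,\Omega_{jk}=\frac{\Pi_j\overline{\Pi_k}}{\|\omega_\chi\|^2}-\frac{\tPi_j\overline{\tPi_k}}{\|\omega_{-\chi}\|^2}.$$
Taking determinants,
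$$|\det(\Pi,\tPi)|=N^{-2}|\kappa|\,\|\omega_\chi\|\,\|\omega_{-\chi}\|\gg N^{-4}\Theta.$$
In particular $\Pi_2$ and $\tPi_2$ are not both zero. Since $\Omega_{22}=0$, neither is zero.
\end{proof}

\begin{thebibliography}{BGGP}

\bibitem[BGGP]{BGGP} M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez and B.~Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. \textbf{127} (2005), 1325--1387.

\bibitem[BSW]{BSW} A.~Borichev, M.~Sodin and B.~Weiss, \emph{Spectra of stationary processes on $\bZ$}, arXiv:1701.03407.

\bibitem[BM]{BM} I.~Bouw and M.~M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. \textbf{172} (2010), 139--185.

\bibitem[D]{D} A.~L.~Dixon, \emph{Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) \textbf{3} (1905), 206--224.

\bibitem[H]{H} W.~P.~Hooper, \emph{Grid graphs and lattice surfaces}, Int. Math. Res. Not. (2013), 2657--2698.

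\bibitem[K]{K} E.~Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.

\bibitem[L]{L} P.~Lochak, \emph{On arithmetic curves in the moduli spaces of curves}, J. Inst. Math. Jussieu \textbf{4} (2005), 443--508.

\bibitem[MR]{MR} C.~Maclachlan and A.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

\bibitem[Ma]{Ma} Yu.~Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem[Mc]{Mc} C.~McMullen, \emph{Billiards and Teichm\"uller curves}, Bull. Amer. Math. Soc. \textbf{60} (2023), 195--250.

\bibitem[W]{W} A.~Wright, \emph{Schwarz triangle mappings and Teichm\"uller curves: the Veech-Ward-Bouw-M\"oller curves}, Geom. Funct. Anal. \textbf{23} (2013), 776--809; arXiv:1203.2685.

\end{thebibliography}
\end{document}
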